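\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\rf}{\mathrm{k}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ind}{\mathrel{\perp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}
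\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{maincor}{Corollary \ref{functor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Dominating Homomorphisms for Interpretable Groups in Henselian Valued Fields of Equicharacteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutlu and Wang showed that, for a residually dominated group in the field sort of a pure $\NTP$ henselian valued field of equicharacteristic zero, domination is witnessed by a homomorphism defined on the connected component. We remove the $\NTP$ hypothesis, we allow interpretable groups and arbitrary extra structure on the residue field and on the value group, and we replace the existence of a strongly $f$-generic type by a weaker condition that covers non-amenable groups. Our homomorphism is definable on the whole group, surjective and universal. Its target is a group interpretable in the residue field, and examples show that it cannot in general be taken algebraic.
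\end{abstract}

Stable domination \cite{HHM08} expresses that certain types in an algebraically closed valued field are governed by their trace on the stable sorts. Its counterpart for henselian fields of equicharacteristic zero, \emph{residual domination}, was developed in \cite{EHM19,Vic22,EHS23,CRV24}. For groups, the basic result is due to Hrushovski and Rideau-Kikuchi: the generics of a stably dominated group are dominated via a universal homomorphism to a stable group \cite[Proposition 4.6]{HR19}.

Mutlu and Wang \cite{MW25} call a group \emph{residually dominated} if it has a residually dominated, strongly $f$-generic type over some model $M$. Their main theorem concerns such a group $G$ in the field sort of a pure henselian field with $\NTP$ theory. It gives a homomorphism from $G^{00}_M$ to an algebraic group over the residue field $\rf$ which dominates the strongly $f$-generic types. The proof first maps $G^{00}_M$ to an algebraic group over the valued field, by a theorem of Montenegro, Onshuus and Simon \cite{MOS20}. That step needs $\NTP$ and the field sort, and it only sees $G_M^{00}$. They name interpretable groups, in fields with additional structure, as a further goal.

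We work in any henselian valued field of equicharacteristic zero, with arbitrary additional structure on $\rf$ and, separately, on the value group $\Gamma$. No tameness is assumed of either. A \emph{residual generic} of a group is a global type all of whose translates are controlled by $\rf$ over one small model (Definition \ref{def-generic}). Every residually dominated group has one. So does $\SL_2(\Oo)$ in a real closed valued field, although it has no strongly $f$-generic type. Below, $\rf(A)=\dcl(A)\cap\rf$, the symbol $\ind$ denotes algebraic independence, and $\RV$ is the leading term sort.

\begin{mainthm}
Let $G$ be a group interpretable over a model $M$. Assume that $G$ is residually dominated, or only that it has a residual generic. Then there are a group $\fg$ interpretable in $\rf$ and an $M$-definable surjective homomorphism $\rho:G\to\fg$ such that:
\begin{enumerate}
\item[(i)] Let $p$ be a strongly $f$-generic type or a residual generic of $G$, and let $a\models p|M$. If $\rf(M\rho(a))\ind_{\rf(M)}\rf(Mb)$, then the fibre of $\rho$ through $a$ is a complete type over $Mb\cup\RV$. In particular $\tp(b/M\rho(a))\vdash\tp(b/Ma)$.
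\item[(ii)] $\rho_*$ is a bijection between the strongly $f$-generic types of $G$ and those of $\fg$.
\item[(iii)] $\ker\rho\leq G^{00}_M$, and every definable homomorphism from $G$, or from $G^{00}_M$, to a group interpretable in $\RV$ factors uniquely through $\rho$.
\end{enumerate}
\end{mainthm}

Universality holds exactly, with no passage to isogenies, and so the construction is functorial.

\begin{maincor}
A definable homomorphism $G\to G'$ between groups with residual generics induces a unique definable homomorphism $\fg\to\fg'$ compatible with the dominating homomorphisms.
\end{maincor}

For groups in the field sort, a residual generic is also necessary for the generic fibres to be complete types (Remark \ref{converse}). By (iii), the homomorphism of \cite{MW25} factors through the restriction of $\rho$ to $G_M^{00}$. We do not claim that $\fg$ is algebraic: Example \ref{examples} shows that there may be no dominating homomorphism to an algebraic group, even on $G^{00}_M$.

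The proof uses no group configuration and no classification of imaginaries. We obtain $\ker\rho$ from the orbits of the automorphisms that fix $\RV$ pointwise. Orthogonality of $\rf$ and $\Gamma$ shows that generic orbits are cosets of one normal subgroup, and an argument by translation of balls shows that this subgroup is definable. To reach imaginaries, we extend to them the domination theorems over maximally complete models of \cite{HHM08,EHS23,Vic22}, for arbitrary value groups (Proposition \ref{lifts}). Related results for field points over imaginary bases, under hypotheses on $\Gamma$, are in \cite{CRV24}.

Section \ref{prelim} collects facts on henselian fields and on orbits. Section \ref{resdom} treats residual domination for imaginaries. Section \ref{groups} proves the main theorem and ends with examples.

\section{Preliminaries}\label{prelim}

\subsection{Henselian Valued Fields of Equicharacteristic Zero}

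Fix a complete theory $T$ of henselian, non-trivially valued fields of equicharacteristic zero, with arbitrary additional structure on $\rf$ and, separately, on $\Gamma$. Let $\U$ be a saturated universal model, with field sort $K$, valuation $v$, valuation ring $\Oo$ and maximal ideal $\mm$. Let $\rv:K\to\RV=K^\times/(1+\mm)\cup\{0\}$ be the leading term map.

We work in $\U^{\eq}$, so definable sets may be imaginary. Parameter sets and models are small, and a model is identified with its field sort. We write $\rf(A)$, $\rf^{\eq}(A)$ and $\Gamma^{\eq}(A)$ for the traces of $\dcl(A)$ on the corresponding sorts. For $A\subseteq K$, we write $A^{\alg}$ for the relative algebraic closure \emph{in $K$} of the field generated by $A$.

\begin{fact}[\cite{Bas91,Fle11}, {\cite[Sections 4 and 5]{ACGZ22}}]\label{qe}\leavevmode
\begin{enumerate}
\item[(i)] An isomorphism $\sigma$ between subrings of $K$ with $\rv(\sigma x)=\rv(x)$ for all $x$ is elementary over $\RV$. The sort $\RV$ is stably embedded.
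\item[(ii)] The sorts $\rf$ and $\Gamma$ are stably embedded and orthogonal: a definable subset of $\rf^m\times\Gamma^n$ is a finite union of products of definable sets.
\end{enumerate}
\end{fact}

By (ii), definable maps from a $\rf$-internal set to $\Gamma^{\eq}$, or from $\Gamma^{\eq}$ to $\rf$, have finite image. Also, $\tp(\gamma/C)\vdash\tp(\gamma/C\cup\rf)$ for $\gamma\in\Gamma$ and $C$ a model.

\begin{fact}[\cite{Kap42}, {\cite[Chapter 12]{HHM08}}]\label{maximal} Let $M$ be a model.
\begin{enumerate}
\item[(i)] $M$ has a maximal immediate extension, unique up to $M$-isomorphism. It embeds over $M$ in every maximally complete field containing $M$.
\item[(ii)] If $M$ is maximally complete, every finite-dimensional $M$-subspace of $K$ has a \emph{separated} basis $(f_i)$, that is, $v(\sum c_if_i)=\min v(c_if_i)$ for all $c_i\in M$.
\end{enumerate}
\end{fact}

By relative quantifier elimination, the maximal immediate extensions of $M$ inside $K$ are models, and they are conjugate under $\Aut(\U/M\cup\RV)$.

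The next lemma is standard.

\begin{lem}\label{indep}\leavevmode
\begin{enumerate}
\item[(i)] If $A\subseteq B$ and $c$ is a small tuple in $\rf$, then $\sigma(c)\ind_{\rf(A)}\rf(B)$ for some $\sigma\in\Aut(\U/A)$.
\item[(ii)] If $\tp(e/B)$ does not fork over a model $M\subseteq B$, then $\rf(Me)\ind_{\rf(M)}\rf(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that $c$ is algebraically independent over $\rf(A)$ and, by compactness, finite. The ideal of polynomials over $\rf$ vanishing on all $A$-conjugates of $c$ is $\Aut(\U/A)$-invariant. It is therefore generated over $\rf(A)$, hence zero. By compactness some conjugate is algebraically independent over $\rf(B)$.

(ii) Suppose that a tuple $c$ in $\rf(Me)$ is algebraically independent over $\rf(M)$ and is a zero of a non-zero polynomial $P(x,\beta)$, with $\beta$ in $\rf(B)$. Take a coheir sequence $(\beta_i)$ over $M$ starting with $\beta$. Some $c'\equiv_Mc$ is a zero of every $P(x,\beta_i)$. But the tuples $\beta_i$ are mutually algebraically independent over $\rf(M)$, so $c'$ is independent from one of them, a contradiction.
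\end{proof}

\subsection{Orbits and Balls}

We write $[a]_A$ for the orbit of $a$ under $\Aut(\U/A\cup\RV)$, and call it the \emph{orbit of $a$ over $A$}. By stable embeddedness it is the set of realizations of $\tp(a/A\cup\RV)$, and the same holds with $\rf$ in place of $\RV$ \cite[Appendix]{CH99}.

We say that $a$ is \emph{free from $b$ over $A$} if $[a]_{Ab}=[a]_A$. This is equivalent to $[a,b]_A=[a]_A\times[b]_A$, so it is symmetric. If each of $t_1,\dots,t_n$ is free over $A$ from its predecessors, then $[t_1,\dots,t_n]_A=\prod_l[t_l]_A$.

A \emph{ball} is a non-empty set $o\subseteq K$, not necessarily definable, such that $x,y\in o$ and $v(z-x)\geq v(y-x)$ imply $z\in o$. Points and $K$ are balls, and two balls are nested or disjoint. A \emph{closed ball} has the form $x+t\Oo$ with $t\neq0$. Its \emph{radius} is $v(t)$, and its \emph{maximal open subballs} $x'+t\mm$ form a $\rf$-internal set.

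\begin{fact}[\cite{Fle11}, {\cite[Section 2]{CHR22}}]\label{balls} Let $A\subseteq K$.
\begin{enumerate}
\item[(i)] $A^{\alg}\subseteq\dcl(A\cup\RV)$.
\item[(ii)] A ball disjoint from $A^{\alg}$ lies in one orbit over $A$.
\item[(iii)] Let $\chi(u,\xi)$ be a formula over $A\cup\RV$, with $u$ a single field variable and $\xi$ in $\RV^n$. There is a finite $C\subseteq A^{\alg}$ such that, for every $\xi$, the truth value of $\chi(u,\xi)$ is constant on each ball disjoint from $C$.
\end{enumerate}
\end{fact}

It follows that $[y]_A$ is always a ball for $y\in K$ and $A\subseteq K$. It is $\{y\}$ if $y\in A^{\alg}$. Otherwise it is the largest ball containing $y$ and disjoint from $A^{\alg}$, and it is infinite.

\begin{lem}\label{count}
Let $A\subseteq K$, and let $P_1,\dots,P_n$ be infinite balls whose product lies in one orbit over $A$. If $h\in K^m$ and $m<n$, then some $P_l$ lies in one orbit over $Ah$.
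\end{lem}
\begin{proof}
Each coordinate of a tuple in $\prod P_l$ can be moved while fixing $A\cup\RV$ and the other coordinates. By Fact \ref{balls}(i), every such tuple is algebraically independent over $A$. Since $(Ah)^{\alg}$ has transcendence degree at most $m$ over $A$, it misses some $P_l$. Apply Fact \ref{balls}(ii).
\end{proof}

\section{Residual Domination}\label{resdom}

The first definition is that of \cite{MW25}, extended to imaginaries. The only change is that $\rf^{\eq}$ replaces the power residue sorts, which can only enlarge the class of types.

\begin{defn}
Let $M$ be a model. The type $\tp(a/M)$ is \emph{residually dominated} if $\tp(b/M\rf^{\eq}(Ma))\vdash\tp(b/Ma)$ for every tuple $b$ with $\rf(Ma)\ind_{\rf(M)}\rf(Mb)$.
\end{defn}

\begin{defn}
Let $M$ be a model and $B\supseteq M$. A \emph{free lift} of $e$ over $(M,B)$ is a finite tuple $z$ in $K$ such that
\[e\in\dcl(Mz\cup\rf)\qquad\text{and}\qquad\tp(z/M\cup\rf)\vdash\tp(z/B\cup\RV).\]
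A global type $q$ is \emph{dominated over $M$} if, for every $B\supseteq M$, the realizations of $q|B$ have free lifts over $(M,B)$.
\end{defn}

It suffices to check this for large $B$, and the property persists when $M$ grows. Directly from the definition, if $e$ has a free lift over $(M,B)$, then
\begin{equation}\label{orbits}
[e]_B=[e]_M,\text{ and this set is the orbit of $e$ under }\Aut(\U/M\cup\rf).
\end{equation}

Call a set $A\supseteq M$ \emph{unramified} over $M$ if $\Gamma^{\eq}(A)\subseteq M^{\eq}$. The next lemma plays the role of the resolutions of \cite[Chapter 11]{HHM08}.

\begin{lem}\label{unram}
If $A$ is unramified over $M$, then every non-empty $A$-definable $X\subseteq K^m$ has a point $z$ such that $Az$ is unramified over $M$.
\end{lem}
\begin{proof}
By induction we may assume $m=1$. The set $\acl(A)$ is unramified, because finite subsets of $\Gamma^{\eq}$ are coded in $\Gamma^{\eq}$ and $M$ is a model. By orthogonality, so is $Ae$ whenever $e$ lies in an $A$-definable $\rf$-internal set. Enlarging $A$, we may thus assume that $A=\acl(A)$ and that every non-empty $A$-definable $\rf$-internal set has a point in $A$.

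Let $F:K\to\Gamma^{\eq}$ be $A$-definable, and call a ball \emph{bad} if $F$ is not constant on it. Every bad ball contains a bad closed ball. By Fact \ref{balls}(iii), all bad balls meet some fixed finite set $C$. So a maximal chain of bad closed balls consists of all the bad closed balls containing some $c\in C$. The intersections of these chains therefore form a finite, $\Aut(\U/A)$-invariant set $\mathcal B_F$ of definable balls. Its members are $A$-definable, and every bad ball contains one of them.

\begin{claim} $X$ contains an $A$-definable ball. \end{claim}

Let $F$ be the characteristic function of $X$. We may assume that $\mathcal B_F$ is non-empty and that none of its members is contained in $X$. Take $x\in X$.

If $x$ lies in some $b\in\mathcal B_F$, then $b$ is bad. By maximality of its chain, $b$ is a closed ball with no bad proper subball. If $x$ lies in no member of $\mathcal B_F$, consider the smallest closed ball containing $x$ and some member $b$. Its maximal open subball around $x$ meets no member, so it is not bad. In both cases, for some $b\in\mathcal B_F$, there is a closed ball containing $b$ with a maximal open subball inside $X$.

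The set of radii of such closed balls is an $A$-definable subset of $\Gamma$, hence $M$-definable. It has a point in $\Gamma(M)$, so one of these closed balls is $A$-definable. Its maximal open subballs contained in $X$ form a non-empty $A$-definable $\rf$-internal set, which has a point in $A$. This proves the claim.

Now let $P$ be the intersection of a maximal chain of $A$-definable balls contained in $X$, and take $z\in P$. Suppose that some $A$-definable $F:K\to\Gamma^{\eq}$ is not constant on $P$. Then $P$ contains a bad closed ball, which contains an $A$-definable ball. By maximality both are equal to $P$. So $P$ is an $A$-definable closed ball, and it has an $A$-definable maximal open subball, contradicting maximality. Hence every such $F$ is constant on the $\Aut(\U/A)$-invariant set $P$, and $F(z)\in\Gamma^{\eq}(A)$.
\end{proof}

The computation with separated bases in the next proof is the usual one; see \cite[Chapter 12]{HHM08} and \cite[Proposition 2.7]{EHS23}.

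\begin{prop}\label{lifts}
Let $M\subseteq B$ be models with $M$ maximally complete. Let $e$ be a finite tuple such that $Me$ is unramified over $M$ and $\rf(Me)\ind_{\rf(M)}\rf(B)$. Then every non-empty $Me$-definable $X\subseteq K^m$ has a point $z$ with $\tp(z/M\cup\rf)\vdash\tp(z/B\cup\RV)$. In particular, $e$ has a free lift over $(M,B)$.
\end{prop}
\begin{proof}
By Lemma \ref{unram}, there is $z\in X$ such that $M(z)$ has value group $\Gamma(M)$. By Lemma \ref{indep}(i) we can move $z$ over $Me$ so that the residue field $\kappa$ of $M(z)$ satisfies $\kappa\ind_{\rf(Me)}\rf(Be)$. Then $\kappa\ind_{\rf(M)}\rf(B)$. As $\rf(M)$ is relatively algebraically closed in $\rf$, the fields $\kappa$ and $\rf(B)$ are linearly disjoint over $\rf(M)$.

Let $z'\equiv_{M\cup\rf}z$ and $P\in B[x]$. Choose $F_i\in M[x]$ such that the $F_i(z)$ have valuation $0$ and form a separated basis of the $M$-span of the monomials in $z$ of degree at most $\deg P$. Their residues are linearly independent over $\rf(M)$, hence over $\rf(B)$. Write $P=\sum b_iF_i+Q$, where $b_i\in B$ and $Q$ is a $B$-linear combination of polynomials over $M$ vanishing at $z$. We have $Q(z')=0$ and $\res F_i(z')=\res F_i(z)$.

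If all $b_i$ are zero, then $P(z)=P(z')=0$. Otherwise let $b$ be one of the $b_i$ with least valuation. Then
\[\res(P(z')/b)=\sum\res(b_i/b)\,\res F_i(z)=\res(P(z)/b)\neq0.\]
So $\rv P(z')=\rv P(z)$ for all $P$, and $z'\equiv_{B\cup\RV}z$ by Fact \ref{qe}(i). For the last assertion, let $X$ be the equivalence class coded by $e$.
\end{proof}

\begin{cor}\label{images}
Let $p$ be a global type which does not fork over a model $M$, with $p|M$ residually dominated. Let $q$ be the image of $p$ under a map definable with arbitrary parameters. If $q$ does not fork over $M$, then $q$ is dominated over every maximally complete model $M^*\supseteq M$.
\end{cor}
\begin{proof}
Let $B\supseteq M^*$ be a model over which the map is defined. Let $a\models p|B$, and let $e\models q|B$ be its image.

We first show that $\Gamma^{\eq}(Ba)\subseteq B^{\eq}$. Let $\gamma\in\Gamma^{\eq}(Mba)$ with $b$ in $B$. By orthogonality $\rf(Mb\gamma)\subseteq\rf(B)$, and this field is independent from $\rf(Ma)$ over $\rf(M)$ by Lemma \ref{indep}(ii). So $\tp(b\gamma/M\rf^{\eq}(Ma))\vdash\tp(b\gamma/Ma)$. Hence $\gamma\in\dcl(Mb\,\rf^{\eq}(Ma))$, and $\gamma\in B^{\eq}$ by orthogonality.

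Thus $\Gamma^{\eq}(M^*e)\subseteq\dcl(M^*e)\cap B^{\eq}$. As $\tp(e/B)$ does not fork over $M^*$, it follows that $M^*e$ is unramified over $M^*$, and also that $\rf(M^*e)\ind_{\rf(M^*)}\rf(B)$. Apply Proposition \ref{lifts}.
\end{proof}

\section{Residually Dominated Groups}\label{groups}

\begin{defn}\label{def-generic}
Let $G$ be an interpretable group and $p$ a global type on $G$. Let $M$ be a model over which $G$ is defined.
\begin{enumerate}
\item $p$ is \emph{strongly $f$-generic} over $M$ if no left translate of $p$ forks over $M$.
\item $G$ is \emph{residually dominated} if, for some $M$, it has a strongly $f$-generic type $p$ over $M$ with $p|M$ residually dominated \cite{MW25}.
\item $p$ is a \emph{residual generic} over $M$ if every left translate of $p$ is dominated over $M$.
\end{enumerate}
When $M$ is not mentioned, we mean ``over some $M$''.
\end{defn}

Applying Corollary \ref{images} to the left translations gives the following.

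\begin{prop}\label{hasgeneric}
Every residually dominated interpretable group has a residual generic.
\end{prop}

Until the end of Proposition \ref{canonical}, fix a group $G$ and a residual generic $p$ over a model $M$ with $|M|\geq|T|$. Fix also an $M$-definable surjection $\pi:K^m\to G$, and put $n=m+1$. We write $[g]$ for $[g]_M$. For $g\in G$, set
\[D(g)=[g]\,g^{-1},\qquad H(g)=\{h\in G: h[g]=[g]\}.\]
Then $H(g)$ is a subgroup contained in $D(g)$. We say that $a$ is \emph{generic over} $B\supseteq M$ if $a\models q|B$ for some left translate $q$ of $p$.

\subsection{Generic Orbits Are Cosets}

\begin{lem}\label{absorb}
Let $a$ be generic over $B$ and $g\in G\cap\dcl(B)$. Then $[ga]=g[a]$ and $D(g)\subseteq H(a)$.
\end{lem}
\begin{proof}
The element $ga$ is generic over $B$, so by \eqref{orbits} we have $[ga]=[ga]_B=g[a]_B=g[a]$. Likewise $g^{-1}[a]=[g^{-1}a]$, so this set is invariant under $\Aut(\U/M\cup\RV)$. Hence $g'^{-1}[a]=g^{-1}[a]$ for all $g'\in[g]$, that is, $g'g^{-1}\in H(a)$.
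\end{proof}

\begin{prop}\label{cosets}
There is an $\Aut(\U/M)$-invariant normal subgroup $N$ of $G$ such that $[g]\subseteq Ng$ for all $g\in G$, and $[a]_B=Na$ whenever $a$ is generic over $B$.
\end{prop}
\begin{proof}
The proposition follows from the next claim.

\begin{claim} There is $b\in G$ such that $D(g)\subseteq H(b)$ for all $g\in G$. \end{claim}

Indeed, $N:=H(b)=D(b)=\bigcup_gD(g)$ is then an $\Aut(\U/M)$-invariant subgroup. If $a$ is generic over $Bb$, Lemma \ref{absorb} gives $N=D(b)\subseteq H(a)\subseteq D(a)\subseteq N$. So $H(a)=N$ and $[a]_B=[a]=Na$. By invariance the same holds for every $a$ generic over $B$. Taking $a$ generic over $Mg$, we get $N=H(ga)=gH(a)g^{-1}=gNg^{-1}$.

Suppose that the claim fails, and let $\lambda=(2^{|M|})^+$. By induction on $j<\lambda^+$, choose:
\begin{itemize}
\item a model $M_j\supseteq M$ containing everything chosen at earlier stages;
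\item $w_j\models p|M_j$ and, for each $i<j$, a free lift $u_{ij}$ of $b_i^{-1}w_j$ over $(M,M_j)$;
\item $a_j\models p|B_j$, where $B_j=M_j\cup\{w_j\}\cup\{u_{ij}:i<j\}$, and a free lift $z_j$ of $a_j$ over $(M,B_j)$;
\item with $b_j=w_ja_j$ and $H_j=H(b_j)$, an element $g_j\in G$ such that $D(g_j)\not\subseteq H_j$.
\end{itemize}
The element $b_j$ is generic over $B_j$. For $i<j$, Lemma \ref{absorb} gives $D(b_i)\cup D(g_i)\subseteq H_j$, so
\[H_i\subseteq D(b_i)\subseteq H_j\qquad\text{and}\qquad D(b_j)\not\subseteq H_i.\]
By \eqref{orbits}, each $H_i$ is invariant under $\Aut(\U/M\cup\rf)$.

\medskip\noindent\emph{Step 1: isolating one coordinate.}
Fix $j$ of cofinality $\lambda$. The orbit of $b_j$ over $Mw_j$ is $[b_j]$, which lies in no coset $H_ib_j$ with $i<j$. Its orbit over $Mw_jz_j$ is $\{b_j\}$. So $z_j$ has a coordinate $y_j$ with the following property, where $A_j$ consists of $M$ and the coordinates before $y_j$:
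\[[b_j]_{A_jw_j}\not\subseteq H_ib_j\ \text{ for all }i<j,\qquad [b_j]_{A_jw_jy_j}\subseteq H_{i(j)}b_j\ \text{ for some }i(j)<j.\]
Since $z_j$ is free from $w_j$ over $M$, we have
\begin{equation}\label{freew}
[z_j]_{A_j}=[z_j]_{A_jw_j}.
\end{equation}
Let $P_j$ be the ball $[y_j]_{A_j}=[y_j]_{A_jw_j}$.

Let $i(j)\leq i<j$, and let $\tau$ range over $\Aut(\U/A_jw_j\cup\RV)$. These automorphisms preserve $H_i$, so the coset $H_i\tau(b_j)$ depends only on $\tau(y_j)$. Therefore
\[Y_{ij}=\{\tau(y_j):\tau(b_j)\in H_ib_j\}\]
is a proper subset of $P_j$. It contains $y_j$ and increases with $i$. In particular $P_j$ is infinite. Let $Z_{ij}$ be the largest ball with $y_j\in Z_{ij}\subseteq Y_{ij}$.

Take a model $C$ of cardinality $|M|$ containing $Mw_jz_j$. The group $\Aut(\U/C\cup\rf)$ fixes $b_j$ and preserves $H_i$, so it preserves $Y_{ij}$ and $Z_{ij}$. By orthogonality, the set $\{v(y-y_j):y\in Z_{ij}\}$, which determines $Z_{ij}$, is a union of complete types over $C$. There are fewer than $\lambda$ such types, so the increasing chain $(Z_{ij})_{i}$ is eventually constant. After increasing $i(j)$, we may assume that $Z_{ij}$ is one ball $Z_j$ for all $i$ with $i(j)\leq i<j$.

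\medskip\noindent\emph{Step 2: a relation among $n$ of the coordinates.}
By Fodor's lemma there are $j_1<\dots<j_n$ of cofinality $\lambda$ at which $i(j)$ takes the same value $i_*$. Put $j_0=0$. From now on we abbreviate the index $j_l$ to $l$ on the letters $w,a,b,z,y,A,P,Z$. For $1\leq l\leq n$ let $x_l=b_{l-1}^{-1}w_l$, with free lift $u_l=u_{j_{l-1}j_l}$. Then
\[x_1a_1x_2a_2\cdots x_na_n=b_0^{-1}b_n.\]
Each of $u_1,z_1,\dots,u_n,z_n$ is free over $M$ from its predecessors. Hence $P_1\times\dots\times P_n$ is one orbit over the set $A=A_1\cdots A_nu_1\cdots u_n\subseteq K$.

Choose $h\in K^m$ with $\pi(h)=b_0^{-1}b_n$, and let $Q_l$ be the ball $[y_l]_{Ah}$. By Lemma \ref{count}, $Q_l=P_l$ for some $l$. So there is a largest index $r$ with $Q_r\not\subseteq Z_r$.

Let $\sigma\in\Aut(\U/Ah\cup\RV)$. By \eqref{freew} there is $\tau_l\in\Aut(\U/A_lw_l\cup\RV)$ that agrees with $\sigma$ on $z_l$, and hence on $a_l$. Put $d_l=\tau_l(b_l)b_l^{-1}\in D(b_l)$, so that $w_l\sigma(a_l)=d_lb_l$. As $\sigma$ fixes $\pi(h)$ and all the $x_l$,
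\[b_0^{-1}b_n=\prod_{l=1}^nx_l\sigma(a_l)=\prod_{l=1}^nb_{l-1}^{-1}d_lb_l=b_0^{-1}d_1\cdots d_nb_n.\]
Thus $d_1\cdots d_n=1$.

Let $i=\max(i_*,j_{r-1}+1)$, so $i_*\leq i<j_r$. For $l<r$ we have $d_l\in D(b_l)\subseteq H_i$. For $l>r$ we have $\tau_l(y_l)\in Q_l\subseteq Z_l\subseteq Y_{i_*j_l}$, so $d_l\in H_{i_*}\subseteq H_i$. Therefore $d_r\in H_i$, which means $\sigma(y_r)\in Y_{ij_r}$.

As $\sigma$ was arbitrary, the ball $Q_r$ is contained in $Y_{ij_r}$. Hence $Q_r\subseteq Z_{ij_r}=Z_r$, contradicting the choice of $r$.
\end{proof}

\subsection{Definability and Universality}

\begin{prop}\label{definable}
The group $N$ is definable.
\end{prop}
\begin{proof}
Fix $b$ generic over $M$, so that $Nb=[b]$. Choose a finite tuple $z$ in $K$, of least transcendence degree over $M$, such that $\dcl(Mz\cup\RV)$ contains an element $e$ of $Nb$. It suffices to show that $[z]$ is definable, since then so is $[e]=Nb$.

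Let $F=(Mz)^{\alg}$. Let $L$ be maximal among the fields with $M\subseteq L=L^{\alg}\subseteq F$ all of whose finite tuples have definable orbits over $M$. We must show that $L=F$.

Suppose that $w\in F$ and $\rv(w)\notin\rv(L)$. The ball $\rv^{-1}(\rv (w))$ misses $L$, so $[s,w]=[s]\times\rv^{-1}(\rv (w))$ for every finite tuple $s$ in $L$. By Fact \ref{balls}(i), the field $(Lw)^{\alg}$ then contradicts maximality. Hence $\rv(F)=\rv(L)$.

Assume $L\neq F$. Choose $E=E^{\alg}\supseteq L$ and $y\notin E$ with $F=(Ey)^{\alg}$. Since $\rv(F)=\rv(E)$,
\begin{equation}\label{immediate}
\text{for every $c\in E$ there is $c'\in E$ with }v(y-c')>v(y-c).
\end{equation}
Write $e=\varphi(y)$, where $\varphi:K\to G$ is definable over $E\cup\RV$. The following claim contradicts the minimality of $z$, and so finishes the proof.

\begin{claim} There is $c_1\in E$ with $\varphi(c_1)\in Ne$. \end{claim}

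For a ball $o$, let $V(o)=\{\varphi(y')\varphi(y'')^{-1}:y',y''\in o\}$. If $o$ misses $E$, it lies in one orbit over $E$, so $V(o)\subseteq N$ by Proposition \ref{cosets}.

For $j\leq n$, $u\in K$ and $\xi\in\RV^n$, let $\chi_j(u,\xi)$ be the formula over $E\cup\RV$ which says:
\begin{quote}
every element of $V(u+\rv^{-1}(\xi_j))$ is a product of $n-1$ conjugates of elements of $\bigcup_{l\neq j}V(u+\rv^{-1}(\xi_l))$.
\end{quote}
Let $C\subseteq E$ be a finite set as in Fact \ref{balls}(iii) for all the $\chi_j$. By \eqref{immediate} there are $c_0,c_1\in E$ with $v(y-c_1)>v(y-c_0)>v(y-c)$ for all $c\in C$. Put $t=c_1-c_0$. Then the ball $c_0+t\Oo$ misses $C$, and $y\in c_1+t\mm$.

Choose $\varepsilon_1,\dots,\varepsilon_n\in\Oo$ such that $\varepsilon_l+\mm$ misses $(E\varepsilon_1\cdots\varepsilon_{l-1})^{\alg}$. Put $\xi_l=\rv(t\varepsilon_l)$ and $o_l=c_0+\rv^{-1}(\xi_l)$. By Fact \ref{balls}(ii), the product $\prod o_l$ lies in one orbit over $E$. Take $y_l\in o_l$, and $h\in K^m$ with $\pi(h)=\varphi(y_1)\cdots\varphi(y_n)$. By Lemma \ref{count}, some $o_j$ lies in one orbit over $Eh$.

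The group $\Aut(\U/Eh\cup\RV)$ preserves each $o_l$ and fixes $\pi(h)$. So any two points $y'_j,y''_j\in o_j$ extend to tuples $y',y''\in\prod o_l$ with
\[\varphi(y'_1)\cdots\varphi(y'_n)=\varphi(y''_1)\cdots\varphi(y''_n).\]
This equation says that a product of conjugates of the $n$ elements $\varphi(y'_l)\varphi(y''_l)^{-1}$ is trivial. Hence $\chi_j(c_0,\xi)$ holds.

By the choice of $C$, the formula $\chi_j(u,\xi)$ also holds at the point $u=c_1-t\varepsilon_j$ of $c_0+t\Oo$. For this $u$,
\[u+\rv^{-1}(\xi_l)=c_1+t(\varepsilon_l-\varepsilon_j+\mm).\]
For $l\neq j$ this ball misses $E$, and for $l=j$ it is $c_1+t\mm$. As $N$ is normal, we conclude that $V(c_1+t\mm)\subseteq N$. In particular $\varphi(c_1)\in N\varphi(y)$.
\end{proof}

\begin{prop}\label{canonical}\leavevmode
\begin{enumerate}
\item[(i)] $G/N$ is $\rf$-internal.
\item[(ii)] Let $G'\leq G$ be type-definable of bounded index. Then $N\leq G'$, and $N$ is in the kernel of every definable homomorphism from $G'$ to a group in $\RV^{\eq}$.
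\item[(iii)] $N$ does not depend on $p$ or $M$. Over any model $B$ over which $G$ is defined, there is a definable homomorphism onto a group in $\rf^{\eq}$ with kernel $N$. Moreover $[a]_B=Na$ for every residual generic $q$ and every $a\models q|B$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The group $N$ is $M$-definable, being definable and invariant. Let $g\in G$, and let $a$ be generic over $Mg$. By \eqref{orbits}, $\Aut(\U/M\cup\rf)$ preserves $Na$ and $Nga$, hence also $Ng$. So $G/N\subseteq\dcl(M\cup\rf)$, and (i) follows by compactness. As $\rf$ is stably embedded, $G/N$ is definably isomorphic to a group in $\rf^{\eq}$.

(ii) Let $B\supseteq M$ be a model over which $G'$ and the homomorphism are defined, and which meets every coset of $G'$. Then $G'$ contains an element $a$ generic over $B$. It contains the whole orbit $[a]_B=Na$, and the homomorphism is constant on that orbit.

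(iii) By (i) and (ii), $N$ is the smallest definable normal subgroup with $\rf$-internal quotient. So it is independent of the choices and is $B$-definable. As $B$ is a model, an embedding of $G/N$ in $\rf^{\eq}$ can be defined over $B$. This gives $[a]_B\subseteq Na$. For the reverse inclusion we may move $a$ over $B$, and so assume that it realizes $q$ over a larger model over which $q$ is a residual generic. Then apply Proposition \ref{cosets} to $q$.
\end{proof}

\begin{rem}
The last three propositions use only stable embeddedness, orthogonality, Fact \ref{balls} and the exchange property of $A\mapsto A^{\alg}$. With $\acl(A)\cap K$ in place of $A^{\alg}$, they therefore hold in every $1$-h-minimal theory \cite{CHR22} in which $\rf$ and $\Gamma$ are stably embedded and orthogonal.
\end{rem}

\subsection{The Dominating Homomorphism}

\begin{thm}\label{main}
Let $G$ be a group interpretable over a model $M$. Assume that $G$ is residually dominated, or only that it has a residual generic. Then there are a group $\fg$ interpretable in $\rf$ and an $M$-definable surjective homomorphism $\rho:G\to\fg$ such that:
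\begin{enumerate}
\item[(i)] Let $p$ be a strongly $f$-generic type or a residual generic of $G$, and let $a\models p|M$. If $\rf(M\rho(a))\ind_{\rf(M)}\rf(Mb)$, then the fibre of $\rho$ through $a$ is a complete type over $Mb\cup\RV$. In particular $\tp(b/M\rho(a))\vdash\tp(b/Ma)$.
\item[(ii)] $\rho_*$ is a bijection between the strongly $f$-generic types of $G$ and those of $\fg$.
\item[(iii)] $\ker\rho\leq G^{00}_M$, and every definable homomorphism from $G$, or from $G^{00}_M$, to a group interpretable in $\RV$ factors uniquely through $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{hasgeneric}, $G$ has a residual generic $p_0$. Proposition \ref{canonical} provides $\rho$, with kernel $N$, and proves (iii). Fix an $M$-definable surjection $\pi:K^m\to G$.

(ii) As $\rho$ is surjective, it sends strongly $f$-generic types to strongly $f$-generic types. Conversely, let $\fq$ be a strongly $f$-generic type of $\fg$. Choose a maximally complete model $M_1\supseteq M$ over which $\fq$ is strongly $f$-generic and $p_0$ is a residual generic. Let $B\supseteq M_1$ be a model containing some $a\models p_0|M_1$, and take $b\in G$ with $\rho(b)\models\fq|B$.

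Let $e$ be $\rho(ab)$ or $\rho(b)$. Then $M_1e$ is unramified over $M_1$ by orthogonality, and $\rf(M_1e)\ind_{\rf(M_1)}\rf(B)$ by Lemma \ref{indep}(ii). Applying Proposition \ref{lifts} to $\pi^{-1}\rho^{-1}(e)$, we find $c\in Nab$ and $b'\in Nb$ that have free lifts over $(M_1,B)$. By symmetry, $a$ is free from $c$ over $M_1$. So
\[[a^{-1}c]_{M_1}\supseteq[a^{-1}c]_{M_1c}=(Na)^{-1}c=Nb.\]
Thus $Nb$ is one orbit over $M_1$, and $[b']_B=[b']_{M_1}=Nb$. Hence all elements of $Nb$ have the same type over $B$, and they all have free lifts over $(M_1,B)$.

Since $B$ is arbitrarily large, there is a unique global type $q$ with $\rho_*q=\fq$, and it is dominated over $M_1$. The same applies to every translate of $\fq$, so $q$ is a residual generic. By uniqueness and compactness, each formula in a translate $gq$ is implied by the preimage of a formula in $\rho(g)\fq$. The latter does not divide over $M_1$, so neither does the former. Hence $q$ is strongly $f$-generic, and (ii) follows.

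(i) We have just seen that strongly $f$-generic types are residual generics, so $p$ is a residual generic. Some maximal immediate extension $M'$ of $M$ satisfies $a\models p|M'$, and then $Na$ is one orbit over $M'$ by Proposition \ref{canonical}(iii). The group $\Aut(\U/M\cup\RV)$ preserves $Na$ and permutes the maximal immediate extensions of $M$ transitively. So $Na$ is one orbit over each of them.

By Lemma \ref{indep}(i) and transitivity of $\ind$, there is a model $B\supseteq Mb$ such that $\rf(M\rho(a))\ind_{\rf(M)}\rf(B)$. Passing to an immediate extension, we may assume that $B$ is maximally complete. Then it contains a maximal immediate extension $M^*$ of $M$.

We have $\rf(M^*)=\rf(M)$, and $\rf(M^*\rho(a))=\rf(M\rho(a))$ by stable embeddedness. By orthogonality, $M^*\rho(a)$ is unramified over $M^*$. Proposition \ref{lifts}, applied to $\pi^{-1}(Na)$, gives $a'\in Na$ with $[a']_B=[a']_{M^*}=Na$. So $Na$ is a complete type over $Mb\cup\RV$.

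Finally, let $\sigma\in\Aut(\U/M\rho(a))$ send some $b'$ to $b$. Then $\sigma(a)\in Na$, so some $\tau\in\Aut(\U/Mb)$ sends $\sigma(a)$ to $a$. The automorphism $\tau\sigma$ shows that $b'\equiv_{Ma}b$.
\end{proof}

\begin{cor}\label{functor}
A definable homomorphism $G\to G'$ between groups with residual generics induces a unique definable homomorphism $\fg\to\fg'$ compatible with the dominating homomorphisms.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}(iii) to the composite $G\to G'\to\fg'$.
\end{proof}

\begin{rem}\label{converse}
Proposition \ref{canonical}(iii) has a converse in the field sort. Let $G\subseteq K^r$, and let $\rho$ be an $M$-definable homomorphism from $G$ to a group in $\rf^{\eq}$. Suppose that $p$ is a global type such that the fibre of $\rho$ through $a\models p|B$ is one orbit over $B$, for all $B\supseteq M$. For $g\in G\cap\dcl(B)$, the same holds for the fibre through $ga$, so $ga$ is its own free lift over $(M,B)$. Hence $p$ is a residual generic, and $\ker\rho=N$.
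\end{rem}

\begin{exmp}\label{examples}\leavevmode
\begin{enumerate}
\item Let $G=\SL_r(\Oo)$, in any $T$; for instance over $\mathbb Q((t))$, which is not $\NTP$. Let $B$ be a model, and let $\res(a)$ be Zariski generic in $\SL_r$ over $\rf(B)$. Every non-zero regular function over $B$ is a scalar multiple of one with non-zero reduction. So the leading term of its value at $a$ depends only on $\res(a)$. By Fact \ref{qe}(i) and Remark \ref{converse}, $G$ has a residual generic and $\rho$ is the residue map. Definable quotients of $G$, such as $\SL_r(\Oo/I)$ for a definable ideal $I$, have residual generics too.

In a real closed valued field, $\SL_2(\rf)$ is not definably amenable \cite{HPP08}, so it has no strongly $f$-generic type \cite{HP11}. By Theorem \ref{main}(ii), neither has $\SL_2(\Oo)$.

\item In a real closed valued field, let $G$ be the group of positive units of $\Oo$. It is residually dominated \cite{MW25}. Here $\fg=(\rf^{>0},\cdot)$ and $G^{00}_M=G$. The group $\fg$ has no proper non-trivial definable subgroup. It is not definably isomorphic to the group of $\rf$-points of an algebraic group, since it is torsion-free and there is no semialgebraic logarithm. By Theorem \ref{main}(iii), no non-trivial definable homomorphism from $G$ is onto the $\rf$-points of an algebraic group. So surjectivity in the main theorem of \cite{MW25} has to be read in the algebraic closure.

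\item The following adapts an example of Conversano and Pillay \cite{CP12}. Stay in a real closed valued field, and let $c:\SL_2\times\SL_2\to\{-1,0,1\}$ be the semialgebraic cocycle which defines the universal cover of $\SL_2(\mathbb R)$. Let $G=\SL_2(\Oo)\times\Oo$, with
\[(g,x)(h,y)=(gh,\ x+y+c(\res\, g,\res\, h)).\]
As in the first example, $G$ has a residual generic, and $\fg$ is the corresponding extension of $\SL_2(\rf)$ by $(\rf,+)$. Neither of these two groups has a proper type-definable subgroup of bounded index, so $G^{00}_M=G$.

A continuous homomorphism from the universal cover of $\SL_2(\mathbb R)$ to an algebraic group factors through $\SL_2(\mathbb R)$. Over $\mathbb R$, a semialgebraic homomorphism from $\fg$ to an algebraic group therefore kills $\{1\}\times\mathbb Z$, hence $\{1\}\times\mathbb R$. By transfer, every definable homomorphism from $\fg$ to an algebraic group kills $\{1\}\times\rf$. So no homomorphism from $G_M^{00}$ to an algebraic group over $\rf$ is dominating.
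\end{enumerate}
\end{exmp}

The group in the last example has no strongly $f$-generic type. For residually dominated groups in the field sort of an $\NTP$ theory, the construction of \cite{MW25} does give an algebraic target on $G^{00}_M$. We do not reprove this, and we do not know whether that additional conclusion holds without $\NTP$.

\end{document}
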